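# Generalized Confluence for the Spiders of Type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting vertices filters the webs of a spider, and a presentation of the spider then has a spectral sequence. Hagemeyer proved that for $\mathfrak{sl}_4$ it converges on the first page, which is a PBW-type substitute for confluence. We prove this for $\mathfrak{sl}_n$ for every $n$, and we decompose the associated graded spider according to the positroid stratification of a Grassmannian. We then treat $\mathfrak{sl}_n\oplus\mathfrak h$, where $n\ge4$ and $\mathfrak h\neq 0$ is semisimple of type $A$. If $\mathfrak h=\mathfrak{sl}_2$, the spectral sequence converges on a finite page but not on the first. Otherwise it converges on no fixed page, for any finite set of relators. This completes the classification of $E^1$ convergent spiders in type $A$.

## 1. Introduction

Morphisms between tensor products of fundamental representations of $U_q(\mathfrak{sl}_n)$ are spanned by labeled trivalent graphs called webs. Webs modulo their linear relations form the $A_{n-1}$ spider. Kuperberg [Kup96] presented it for $n=3$. Relators were proposed by Kim [Kim03] for $n=4$ and by Morrison [Mor07] in general, and Cautis, Kamnitzer and Morrison [CKM14] proved them complete. Kuperberg's relators are confluent reduction rules. For $n\geq 4$ this fails, because a relator can have several terms with the largest number of vertices.

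### 1.1 Generalized Confluence in Every Rank

Hagemeyer [Hag18] proposed a replacement for confluence. A presentation is *$E^k$ convergent* if every relation among webs with at most $d$ vertices follows from the relators without using a web with more than $d+k-1$ vertices. He proved that the $A_3$ spider is $E^1$ convergent [Hag18, Theorem 1.4]. His counterexamples among product spiders led him to doubt that this continues in higher rank. It does continue.

**Theorem 1.1.** *For every $n\ge2$, the $A_{n-1}$ spider over $\mathbb Q(q)$, presented by the $I=H$, square switch and polygon relators, is $E^1$ convergent.*

These are Morrison's relators, and for $n=4$ they give the presentation used in [Hag18]. There are finitely many, each with at most $2n-2$ vertices. For $n\ge4$ this bound is optimal (Proposition 5.2). The proof also computes the associated graded spider.

**Theorem 1.2.** *Fix boundary labels $\lambda=(\lambda_1,\dots,\lambda_N)$ with sum $rn>0$. Then*
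$$\operatorname{gr}_d Sp(\lambda)=\bigoplus_\Pi K_\Pi ,$$
*where $\Pi$ runs over the positroid varieties of dimension $(d+N)/2$ in $Gr(r,N)$. The summand $K_\Pi$ is spanned by the webs on any one reduced plabic graph for $\Pi$. Its dimension equals the dimension $h_\Pi$ of the space of sections of $\mathcal O(n)$ on $\Pi$ that have torus weight $\lambda$ and vanish on every smaller positroid variety in $\Pi$.*

The passage from webs to Grassmannians is due to Lam [Lam15] for $n\le3$ and to Fraser, Lam and Le [FLL19] in general. Lam [Lam19] studied the modules attached to positroid varieties, and Lam, Li and Zaffalon [LLZ26] studied the generating polynomial of the webs on one graph. The view of reduced plabic graphs as least-area fillings appears in [Cos18]. Gaetz, Pechenik, Pfannerer, Striker and Swanson [GPPSS] went beyond [Hag18] by constructing a rotation-invariant basis, again for $n=4$. We know of no earlier proof of $E^1$ convergence for any $n\ge5$.

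Our main observation is that, at $q=1$, a functional kills the polygon relators of a face exactly when its generating polynomial stays Laurent under cluster mutation at that face.

### 1.2 Product Spiders

Hagemeyer showed that $A_1^a\times A_2$ is always $E^2$ convergent [Hag18, Theorem 1.6]. With a larger simple factor, the answer depends on the rank of what remains.

**Theorem 1.3.** *Let $n\ge4$ and let $H$ be a nonempty product of type $A$ factors.*

1. *If $H=A_1$, the $A_{n-1}\times H$ spider with its product presentation is $E^k$ convergent for some $k=k(n)$. No finite set of relators makes it $E^1$ convergent.*
2. *If $\operatorname{rk}H\ge2$, no finite set of relators makes it $E^k$ convergent for any $k$.*

Products of copies of $A_1$ and $A_2$ are covered by [Hag18, Theorem 1.5], so we obtain the following.

**Corollary 1.4.** *A product of type $A$ spiders, with its product presentation, is $E^1$ convergent if and only if it is $A_m$, $A_1^m$ or $A_1\times A_2$.*

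We do not decide whether $A_1^a\times A_2^b$ with $b\ge2$ converges on a later page. We also do not treat roots of unity or other Lie types.

## 2. Spiders of Type A

This section fixes the presentation. As in [Hag18], signs are chosen so that loops and bigons evaluate to positive quantum binomial coefficients.

### 2.1 Webs and $E^k$ Convergence

A **web** is a plane graph in a disk, up to isotopy, with trivalent interior vertices and $N$ legs ending on the boundary. Loops without vertices are allowed. Each directed edge has a label $a\in\{1,\dots,n-1\}$, and its reverse has label $n-a$. A vertex is either **black**, with inward labels summing to $n$, or **white**, with outward labels summing to $n$. Hence the labels entering any closed curve sum to $0$ modulo $n$.

We write $\lambda$ for the outward labels of the legs. A diagram with labels $0$ or $n$ stands for the web obtained by erasing those edges and smoothing bivalent vertices.

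The **degree** of a web is its number of vertices. The degree of a linear combination is the largest degree occurring in it. Let $F^d$ be the $\mathbb Q(q)$-span of the webs of degree at most $d$ with boundary $\lambda$.

A presentation is a set of local relators. A **relator** is obtained by placing a local relator in a subdisk and one fixed web outside it. A **relation** is a linear combination of relators, and $Sp(\lambda)$ is the quotient by all relations. Let $Rel^d$ be the span of the relators of degree at most $d$. The web column of the $k$th page is
$$E^k_d=F^d\big/\big(F^{d-1}+F^d\cap Rel^{d+k-1}\big).$$
It surjects onto $\operatorname{gr}_dSp(\lambda)$, and $E^k$ convergence means that this map is always injective. By induction on $d$, this is equivalent to every relation of degree at most $d$ lying in $Rel^{d+k-1}$.

### 2.2 State Sums

A **state** assigns to each directed edge a subset of the colors $[n]=\{1,\dots,n\}$ whose size is its label. The reverse edge gets the complement. The inward subsets at a black vertex, and the outward subsets at a white vertex, must partition $[n]$.

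For $i\ne j$, the directed edges whose subset contains $i$ but not $j$ form a system $\gamma_{ij}$ of disjoint directed curves. Draw the web in a half-plane with vertical ends, and let $\operatorname{rot}$ be total turning divided by $2\pi$. For an assignment $\sigma$ of subsets to the legs, put
$$\langle w\rangle_\sigma=\sum_{\text{states extending }\sigma}q^{\sum_{i<j}\operatorname{rot}\gamma_{ij}}\in\mathbb N[q^{\pm1/2}].$$

This is Robert's form [Rob15] of the state sum of [MOY98]. Up to a monomial depending only on $\sigma$ and a substitution $q\mapsto -q^{\pm1}$, these are the coordinates of the invariant vector of $w$ [RT25]. Turning is additive, so an identity of state sums in a subdisk remains true inside any larger web.

### 2.3 The $A_{n-1}$ Spider

There are three families of local relators.

**$I=H$.** Two adjacent vertices of the same color equal the other planar tree of that color on the same four legs.

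**Square switch.** Draw a square with alternating vertex colors as two upward strands, with bottom labels $a,b$, joined by two rungs. Let $L^{(x)}$ be a rung carrying $x$ to the left, and $R^{(y)}$ a rung carrying $y$ to the right. Then
$$L^{(x)}R^{(y)}=\sum_{t\ge0}\begin{bmatrix}a-b+x-y\\ t\end{bmatrix}_qR^{(y-t)}L^{(x-t)},$$
where terms with a label outside $[0,n]$ are zero.

**Polygon.** Take a cycle with $2p\ge0$ vertices of alternating colors, each with one leg. Direct the legs toward the black vertices and away from the white ones. The labels of the black legs and of the white legs have the same sum $s$. Suppose that $e:=n-s$ is positive.

Direct the sides counterclockwise and add a common integer to their labels, keeping them in $[0,n]$. This gives webs $W_0,W_1,\dots$, in increasing order. Exactly the first and last have a label $0$ or $n$. The relators are the coefficients of the remainder of $\sum_tW_tX^t$ on division by the monic polynomial
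$$B_e(X)=\prod_{h=0}^{e-1}\big(1+q^{e-1-2h}X\big).$$

*Remark.* Since $p\le s<n$, there are finitely many polygon relators. The cases $p=0,1$ remove loops and bigons. The others are Morrison's square and Kekulé relations, written as a divisibility. For the $A_3$ hexagon, $e=1$ and the relator is $W_0-W_1+W_2-W_3$.

**Lemma 2.1.** *Every state sum vanishes on these relators.*

*Proof.* For $I=H$, the states on the two sides correspond and their curves are isotopic. The square switch is a standard identity of this state sum [MOY98, Rob15]; see also [CKM14, (2.10)].

For a polygon, fix a $\sigma$ that extends to some $W_t$. Color $j$ lies on $p_j$ black legs and $p_j$ white legs, which alternate around the cycle, and $\sum_j p_j=s$. If $p_j>0$, then $\sigma$ determines which sides carry $j$. If $p_i=0$, call $i$ *free*. A free color lies on all of the counterclockwise sides or on none. Switching it from none to all raises $t$ by one.

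We claim that this switch raises $\operatorname{rot}\gamma_{ij}$ by $1-p_j$. If $j$ is free, it creates a counterclockwise loop or removes a clockwise one. Otherwise $\gamma_{ij}$ consists of $p_j$ arcs. Draw the cycle as a circle with radial legs. Before the switch, the arcs run clockwise through a total angle $\theta$ and turn by $p_j\pi-\theta$. Afterwards they run counterclockwise along the rest of the circle and turn by $2\pi-\theta-p_j\pi$. This proves the claim.

Put $h_i=\sum_{j\le i}(1-p_j)$, so that $h_0=0$ and $h_n=e$. Switching $i$ changes the exponent of $q$ by $(e-h_i)-h_{i-1}=e-1-2h_{i-1}$. Therefore $\sum_t\langle W_t\rangle_\sigma X^t$ is a monomial times
$$\prod_{i\text{ free}}\big(1+q^{e-1-2h_{i-1}}X\big).$$
The sequence $(h_i)$ rises only at free colors, and then by one. So each of $0,\dots,e-1$ equals $h_{i-1}$ for some free $i$, and $B_e$ divides the product. ∎

### 2.4 Product Spiders

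A web for a product is a transverse superposition of webs for the factors. Its degree counts vertices and crossings, and its state sum is the product of those of the factors. The **product presentation** of [Hag18] adds the $U$, $Y$, $H$ and triangle moves to the relators of the factors. These slide a strand across, respectively, an arc, a vertex, two adjacent vertices, and a crossing of other factors. The resulting spaces are the tensor products of the spaces of the factors.

## 3. Plabic Graphs and Positroid Varieties

We first state the results that we quote. We then use them to find a spanning set for the first page.

### 3.1 Background

A **plabic graph** is a plane graph in the disk with univalent boundary vertices and with black and white interior vertices, each connected to the boundary. Interior vertices have valence at least two, except for *lollipops*, which are attached directly to the boundary. The graph of a web has no lollipops.

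There are three **moves**: recoloring an alternating trivalent square, inserting or removing a bivalent vertex, and contracting or uncontracting an edge between vertices of one color. A graph is **reduced** if no sequence of moves produces a monogon or bigon face. A **trip** is a walk that turns sharply right at black vertices and sharply left at white ones.

**Fact 3.1** ([Pos06, Theorems 13.2 and 13.4], [FWZ, §§7.1, 7.8, 7.10]). *Let $G$ have no lollipops.*

1. *$G$ is reduced if and only if no trip is closed, ends where it starts, or traverses a bicolored edge twice, and no two trips visit two bicolored edges in the same order.*
2. *Reduced graphs are move-equivalent if and only if their trips induce the same permutation of the legs.*
3. *Let $G$ be reduced, and lift its permutation to $\pi:\mathbb Z\to\mathbb Z$ with $i<\pi(i)<i+N$. If $\pi(i)<\pi(i+1)$, then after moves the legs $i,i+1$ form one edge, meet at a trivalent vertex, or are joined by a bridge. A bridge is an edge between trivalent vertices of opposite colors, one on each leg. Deleting it exchanges the starting points of the trips from $i$ and $i+1$. The same holds for $\pi^{-1}$ and ending points.*

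Make $G$ bipartite by moves, with every leg attached to a white vertex. A **matching** $\mu$ is a set of edges covering each interior vertex once, and $\partial\mu$ is the set of legs in it. For nonzero edge weights $z$, the sums
$$D_I(z)=\sum_{\partial\mu=I}z^\mu$$
are the Plücker coordinates $\Delta_I$ of a point of a Grassmannian $Gr(r,N)$. The closure of the set of these points is the positroid variety $\Pi_G$. Let $\partial\Pi$ be the union of the smaller positroid varieties in $\Pi$, and let $\Pi^\circ=\Pi\setminus\partial\Pi$.

**Fact 3.2** ([Pos06], [KLS13, §5]).

1. *Move classes of reduced graphs correspond bijectively to positroid varieties, and $G$ has $\dim\Pi_G+1$ faces. A positroid variety is determined by which $\Delta_I$ vanish on it. The sets $\Pi^\circ$ stratify the Grassmannian.*
2. *Positive weights map onto a Zariski dense cell $\Pi_{>0}\subset\Pi^\circ$. Its Euclidean closure contains $\Pi'_{>0}$ for every positroid variety $\Pi'\subset\Pi$.*
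3. *Each $\Pi$ is normal. If $Y$ is a reduced union of positroid varieties, then $Y\cap\Pi$ is reduced and $H^0(Gr,\mathcal O(n))\to H^0(Y,\mathcal O(n))$ is onto.*

The last sentence follows from the compatible Frobenius splitting of [KLS13, KLS14] by [BK05, §§1.2 and 1.6].

Now let $G$ be reduced and bipartite. Let $T$ be the torus whose characters are the monomials $z^m$, where $m$ is an integer function on edges with the same sum at every interior vertex. For an interior face $f$, let $\delta_f$ be alternately $+1$ and $-1$ on its sides and zero elsewhere, and put $X_f=z^{\delta_f}$.

**Fact 3.3.**

1. ([MS17, §5 and Theorem 7.1]) *The map $D$ embeds $T$ as an open subset of the cone over $\Pi_G^\circ$. The characters of $T$ have a basis $A_f$ indexed by the faces. Here $A_f$ is the Plücker coordinate labeling $f$, pulled back by the twist automorphism. Suppose $f$ is interior with $2p$ sides, and $m$ has vertex sums $n$. Then the exponent of $A_f$ in $z^m$ is*
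$$n(p-1)-\sum_{\varepsilon\subset\partial f}m(\varepsilon).$$
*Also, $X_f^{\pm1}$ is the alternating product of the variables across the sides of $f$.*
2. ([GL23], [MS16, Theorem 3.3], [Mul14]) *The coordinate ring of this cone is the upper cluster algebra with cluster $(A_f)$ and quiver dual to $G$. The boundary faces are frozen and inverted.*
3. ([BFZ05, Corollary 1.9]) *Suppose an exchange matrix has full rank. Then a function that is Laurent in one cluster and in all adjacent clusters lies in the upper cluster algebra.*

### 3.2 Reducing to Reduced Graphs

A **labeling** of a plabic graph $G$ is defined as for webs, with vertices of any valence. Expanding each vertex into a trivalent tree of its own color gives a web, well defined modulo $I=H$. Its degree is $|G|=\sum_v(\operatorname{val}v-2)$. By Euler's formula, a reduced graph without lollipops satisfies
$$|G|=2\dim\Pi_G-N.\tag{3.1}$$
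Let $A(G)\subset E^1_{|G|}$ be the span of the labelings of $G$ with boundary $\lambda$.

**Proposition 3.4.** *The space $A(G)$ depends only on the move class of $G$, and it is zero unless $G$ is reduced. These spaces span $E^1$.*

*Proof.* The last two moves give bijections on labelings that preserve the web modulo $I=H$. The square switch writes a labeling of either square as a combination of labelings of the other, plus webs of lower degree. So moves preserve $A(G)$.

A graph with a monogon has no labeling, because the two ends of the loop already contribute $n$ at their vertex. Now consider a labeled graph with a bigon. If its two vertices had the same color, or one of them were bivalent, the vertex sums would force the bigon to be a closed component. So the associated web can be chosen to contain a bicolored bigon, and the bigon relator lowers its degree.

It remains to remove closed components, innermost first. A vertexless loop is a scalar. Any other closed component has no separating edge, since such an edge would have label $0$ modulo $n$. Cutting an outer edge therefore gives a connected plabic graph with two legs and positive degree. By Fact 3.1, a reduced graph with two legs and no lollipop is equivalent to a single edge. So our graph is not reduced, and the web is zero in $E^1$. ∎

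Let $G$ be reduced and admit a labeling. Starting from a trivalent form, contract every edge between vertices of one color. Then insert a white bivalent vertex on each leg not attached to a white vertex. Direct all edges away from the white vertices.

A **weighting** is a function $m\ge0$ on edges with sum $n$ at every interior vertex and value $\lambda$ on the legs. It defines a web $w(m)$ modulo $I=H$. The labelings are the *positive* weightings, those that vanish nowhere. All other weightings have degree less than $|G|$.

The boundary of an interior face $f$ is a simple cycle. Otherwise a closed curve through $f$ would meet $G$ only at a repeated vertex, and would enclose some but not all of the edges there. The labels of those edges cannot sum to $0$ modulo $n$.

So $f$ expands to an alternating polygon, say with $2p$ sides. Adding the vertex sums around it shows that its parameter $e$ is
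$$e_f(m)=\sum_{\varepsilon\subset\partial f}m(\varepsilon)-n(p-1).\tag{3.2}$$

**Definition 3.5.** Let $K_G$ be the vector space generated by symbols $[m]$ for the positive weightings, with the following relations. Whenever $e=e_f(m)>0$, the Laurent polynomial $\sum_t[m+t\delta_f]X^t$ is zero modulo $B_e(X)$. The sum is over those $t$ for which $m+t\delta_f$ is positive.

These relations are the leading terms of polygon relators. Hence $K_G$ surjects onto $A(G)$.

## 4. Proving $E^k$ Convergence

Both proofs in this section are dimension counts. The second uses the first.

### 4.1 $E^1$ Convergence for $A_{n-1}$

**Lemma 4.1.** *If $G$ is reduced and $\Pi=\Pi_G$, then $\dim K_G\le h_\Pi$.*

*Proof.* The relations of $K_G$ have coefficients in $\mathbb Z[q^{\pm1}]$, so setting $q=1$ can only increase the dimension. Let $\varphi$ be a complex functional on the specialized space, and put
$$\Phi=\sum_{m\text{ positive}}\varphi([m])\,z^m\in\mathbb C[T].$$
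The map $\varphi\mapsto\Phi$ is injective, and $\Phi$ has degree $n$ and weight $\lambda$. It suffices to show that $\Phi$ is regular on the cone over $\Pi^\circ$ and extends by zero over $\partial\Pi$.

*Regularity.* Fix an interior face $f$. By Fact 3.3(1), its exchange relation has the form
$$A_fA_f'=(\text{monomial})\cdot(1+X_f),$$
and the right side does not involve $A_f$. Group the terms of $\Phi$ along the lines $m+\mathbb Z\delta_f$. By (3.2), the terms on one line add up to $A_f^{-e}$ times a Laurent polynomial in the other variables, where $e=e_f(m)$.

If $e\le0$, this sum is Laurent in the mutated cluster. If $e>0$, the relations of $K_G$ say that it is divisible by $(1+X_f)^e$, so again it is Laurent in the mutated cluster. The $\delta_f$ are linearly independent, so the exchange matrix has full rank. By Fact 3.3(2) and (3), $\Phi$ is a section of $\mathcal O(n)$ on $\Pi^\circ$.

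*Extension by zero.* Let $S=\sum_J\Delta_J$, and let $\mu$ be a matching with $\partial\mu=I$. If $m$ is positive, then $m-\mu$ is a bipartite multigraph of maximum degree $n-1$, with that degree at every interior vertex. By König's edge coloring theorem, it is a sum of $n-1$ matchings. Thus $z^m\le D_IS^{n-1}$ for positive $z$. So there is a constant $C$ such that
$$|\Phi/S^n|\le C\,\Delta_I/S\le C\quad\text{on }\Pi_{>0}\tag{4.1}$$
for every $I$ with $\Delta_I\not\equiv0$ on $\Pi$.

Suppose that $\Phi/S^n$ had a pole along a boundary divisor $\Pi'$. By normality, its inverse would be regular and zero at a general point of $\Pi'$, and hence at some point of $\Pi'_{>0}$. That point is a limit of points of $\Pi_{>0}$, contradicting (4.1). So $\Phi$ has no poles, and by normality it extends to $\Pi$.

Given a positroid variety $\Pi'\subsetneq\Pi$, choose $\Delta_I$ vanishing on $\Pi'$ but not on $\Pi$. By (4.1) and continuity, $\Phi$ vanishes on $\Pi'_{>0}$, and therefore on $\Pi'$. ∎

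Let $V_\lambda$ be the weight $\lambda$ part of $H^0(Gr(r,N),\mathcal O(n))$. Its dimension is the number of semistandard $r\times n$ tableaux of content $\lambda$. By the Pieri rule, this is also the dimension of the $\mathfrak{sl}_n$ invariant space with boundary $\lambda$.

**Lemma 4.2.** $\sum_\Pi h_\Pi=\dim V_\lambda$.

*Proof.* List the positroid varieties $\Pi_1,\Pi_2,\dots$ by increasing dimension, and let $Y_j$ be the union of the first $j$. By Fact 3.2, $\Pi_j\cap Y_{j-1}$ is the reduced scheme $\partial\Pi_j$. So restriction of sections from $Y_j$ to $Y_{j-1}$ has as its kernel the sections on $\Pi_j$ that vanish on $\partial\Pi_j$. This restriction is onto, by Fact 3.2(3). Take weight $\lambda$ parts and sum over $j$. ∎

The next lemma is the dimer expansion of [FLL19].

**Lemma 4.3.** *The matrix $(\langle w\rangle_\sigma)$, over all webs with boundary $\lambda$, has rank at least $\dim V_\lambda$.*

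*Proof.* It suffices to prove this at $q=1$. Take a bipartite $G$ with $\Pi_G=Gr(r,N)$. A state of $w(m)$ is an ordered decomposition of $m$ into $n$ matchings. If $\sigma$ puts color $i$ on the set of legs $I_i$, it follows that
$$D_{I_1}\cdots D_{I_n}=\sum_m\langle w(m)\rangle_\sigma\big|_{q=1}\,z^m .$$
Since $D$ is dominant, these products span a copy of $V_\lambda$. ∎

*Proof of Theorems 1.1 and 1.2.* If $N=0$, the proof of Proposition 3.4 shows that $E^1$ is spanned by the empty web, whose state sum is $1$. So let $N>0$. For each $\Pi$ choose a reduced graph $G$. Put $K_\Pi=K_G$, or $K_\Pi=0$ if $G$ has no labeling. Then
$$\dim V_\lambda\le\dim Sp(\lambda)\le\dim E^1\le\sum_\Pi\dim K_\Pi\le\sum_\Pi h_\Pi=\dim V_\lambda .$$
The first inequality is Lemmas 2.1 and 4.3. The second holds because $E^1$ surjects onto $\operatorname{gr}Sp(\lambda)$. The remaining steps are Proposition 3.4, Lemma 4.1 and Lemma 4.2.

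Equality therefore holds throughout. So both surjections
$$\bigoplus_\Pi K_\Pi\to E^1\to\operatorname{gr}Sp(\lambda)$$
are isomorphisms, and $\dim K_\Pi=h_\Pi$. The degrees are given by (3.1). ∎

*Remark.* The same count shows that our relations are exactly the kernel of the state sum, so $Sp(\lambda)$ is the invariant space. It also gives a global criterion for reducibility. A web without closed components is a combination of smaller webs if and only if its graph $G$ is not reduced or its class in $K_G$ is zero.

### 4.2 $E^k$ Convergence for $A_{n-1}\times A_1$

**Proposition 4.4.** *The product presentation of $A_{n-1}\times A_1$ is $E^k$ convergent for some $k=k(n)$.*

*Proof.* Call the $A_1$ strands *cuts*, and call the pieces of their complement *regions*. For a bicolored graph $G$ with cuts, written $\Gamma$, let $A(\Gamma)\subset E^k$ be the span of its labelings. Moves inside a region and $H$ moves preserve $A(\Gamma)$. It vanishes if a $U$ or $Y$ move removes crossings, or if a disk region contains a non-reduced graph. Closed components inside a disk region are removed as before. We assume that $A(\Gamma)\neq0$.

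**Step 1: pushing bridges.** Let $D$ be a disk region with trip permutation $\pi$, and let $c$ be a cut on its boundary. Suppose that $\pi$ or $\pi^{-1}$ increases between consecutive legs on $c$. Since no $U$ or $Y$ reduction is available, Fact 3.1(3) produces a bridge, and an $H$ move pushes it across $c$. This removes two vertices from $D$, so the process stops. Then $\pi$ and $\pi^{-1}$ both decrease along $c$, and we call $D$ *flat* along $c$.

Since $\pi$ cannot decrease around a whole circle, an innermost closed cut has no crossings and can be removed. So we may assume that all cuts are arcs. The regions then form a tree.

If $D$ is flat along $c$, no trip of $D$ runs from a leg $i$ on $c$ to a leg $j$ on $c$. Indeed, $j>i$ would give $\pi(j)<\pi(i)=j$, and $j<i$ would give $\pi(j)>\pi(i)=j+N$. Pushing a bridge only permutes ends lying on $c$, so there was no such trip before the pushing either. This applies to every $D$ and $c$. Hence no trip of $G$ crosses a cut twice.

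Root the tree. Working inward from the leaves, make every region other than the root flat along its *parent cut*, the one leading toward the root.

**Step 2: $G$ is reduced.** Draw trips as curves that cross on bicolored edges. In a region, take two trips $\alpha,\beta$ starting at legs $i<j$ of the parent cut. Their ends have cyclic order $i,j,\pi(j),\pi(i)$. We claim that they do not cross.

Otherwise, by Fact 3.1(1), the first crossing along $\alpha$ is the last along $\beta$. Follow $\alpha$ to this crossing and then $\beta$ to its end. This arc separates $j$ from $\pi(i)$. The remaining halves of $\alpha$ and $\beta$ lie on the same side of it at the crossing, and meet it nowhere else. This is a contradiction. Likewise, two trips ending on the parent cut do not cross.

The regions are reduced and trips never return to a region. So Fact 3.1(1) can fail for $G$ only if two trips visit two bicolored edges in the same order. Neither edge meets a cut, since the trips would cross that cut in opposite directions. The edges therefore lie in two different regions. The path between these regions in the tree uses the parent cut of at least one of them, which contradicts the claim.

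**Step 3: $A(\Gamma)$ is determined by $\Pi_G$ and the planar matching formed by the cuts.** The trips that cross a cut are those whose ends it separates. By flatness and induction from the leaves, the trips heading away from the root cross the cut in the order of their ending points. Those heading toward the root cross it in the order of their starting points. Each crossing point is used once in each direction. So the trip permutation of every region is determined, and Fact 3.1(2) applies.

**Step 4: the relations of $K_G$ hold in $A(\Gamma)$ once $k$ is large.** A face $f$ with $e_f(m)>0$ has at most $2n-2$ legs in trivalent form, because their labels sum to $2s<2n$. So each defining relation of $K_G$ is the leading term of a relation $\rho$ of bounded size in a neighborhood of $f$. The cuts meet this neighborhood in families of parallel chords, each chord crossing two sides of $f$. Keep one chord from each family. There are then finitely many possibilities for $\rho$ together with its chords.

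Cut along the chords. Let $\mathcal C$ be the full subcategory of the $A_{n-1}$ spider on the objects with at most two strands. The representation category is semisimple, so gluing is injective on the tensor product over $\mathcal C$ of the spaces of the pieces. It identifies that product with the isotypic summands whose type along each chord occurs in $\mathcal C$. Hence $\rho$ is a finite linear combination of terms of two kinds:

- a relator in one piece, glued to webs in the others;
- the difference between placing a web of $\mathcal C$ on one side of a chord and on the other.

In all of these, at most two edges cross each chord. Fix such an expression for each of the finitely many cases.

Now restore the parallel chords. A term of the second kind telescopes into slides across one chord at a time, and each slide is a fixed sequence of $U$ and $Y$ moves. Throughout, the number of trivalent vertices in the neighborhood is bounded in terms of $n$. So is the number of crossings on the chord being passed. Every other chord has at most its original two crossings. The degree therefore rises by an amount bounded in terms of $n$, and we take $k$ larger than this bound.

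It follows that $\dim E^k$ is at most $\sum_\Pi\dim K_\Pi=\dim Sp(\lambda)$ times the number of planar matchings. This is the dimension of the corresponding space of the product spider. ∎

## 5. Examples and Counterexamples

This section proves the negative parts of Theorem 1.3 and shows that the largest polygon relator is needed.

Both arguments use heights. Let $u_A\in\mathbb Z^n/\mathbb Z(1,\dots,1)$ be the indicator vector of $A\subset[n]$. A state gives each face of an $A_{n-1}$ web a **height**: a fixed boundary face has height $0$, and crossing an edge with subset $A$ from left to right adds $u_A$. The **class** of a face is the coordinate sum of its height modulo $n$. It depends only on the labels. In particular, if two webs agree outside a subdisk, then their classes agree there.

### 5.1 Failure of Convergence in $A_{n-1}\times H$

Let $n\ge4$. Let $W_0,\dots,W_{n-1}$ be the polygon webs of the hexagon with all legs labeled $1$, so that $e=n-3>0$. Choose the boundary state for which the six boundary arcs $0,\dots,5$ have heights
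$$0,\quad u_1,\quad u_1-u_2,\quad u_1-u_2+u_3,\quad u_3-u_2,\quad u_3 .$$
Their classes are alternately $0$ and $1$. As $t$ varies, the inside of the hexagon takes each class once. When its class is $2$, the height $u_1+u_3$ defines a state with this boundary.

In any web with a state having this boundary, write $f_i$ for the face along arc $i$. The difference of the heights of adjacent faces has coordinates that differ by at most one. This gives two facts.

**(a)** The $f_i$ are distinct, and $f_i$ is adjacent to $f_j$ only if $i-j\equiv\pm1\pmod 6$.

**(b)** A face adjacent to $f_0$ and $f_3$, or to $f_0$, $f_2$ and $f_4$, has height $u_A$ with $1,3\in A$ and $2\notin A$. So its class lies in $\{2,\dots,n-1\}$.

For large $M$, we superimpose an $H$ web $y$, with a chosen state, on the hexagon. Let $d$ be the total degree.

1. If $H=A_1$, then $y$ consists of $M$ parallel strands through the hexagon from arc $0$ to arc $3$, each carrying $\{1\}$. Here $d=6+2M$.
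2. If $H$ has at least two factors, take these strands in one factor, and $M$ more from arc $1$ to arc $4$ in another. The two families cross inside the hexagon. Here $d=6+4M+M^2$.
3. If $H=A_{l-1}$ with $l\ge3$, then $y$ is the honeycomb dual to a triangle divided into $M^2$ unit triangles. Its edges in the three directions carry $\{1\}$, $\{2\}$ and $\{3,\dots,l\}$. It lies inside the hexagon, and its three groups of legs run to arcs $0$, $2$ and $4$. Here $d=6+3M+M^2$.

Let $\sigma$ be the combined boundary state. Fix $j\ge0$, with $j=0$ in case 1, and put $b=j+6$. A *main crossing* is a crossing that involves the $A_{n-1}$ component. "Face" will mean a face of that component.

**Lemma 5.1.** *Let $x$ be a web of degree at most $d+j$ with $\langle x\rangle_\sigma\ne0$. Then $x$ has at least $2M$ main crossings. For some $c(x)\in\{2,\dots,n-1\}$, all but at most $8b$ of them lie between a face of class $c(x)$ and a face of class $0$ or $1$.*

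*Proof.* Fix a state of $x$ extending $\sigma$. By (a), a path between nonconsecutive boundary arcs has at least two main crossings. Call it *taut* if it has exactly two. It then has a middle face.

*Case 1.* The system $\gamma_{12}$ of $H$ contains $M$ disjoint paths from arc $0$ to arc $3$. There are at most $2M+b$ main crossings. So at most $b$ paths are not taut, and all but $3b$ main crossings lie on taut paths.

The $A_{n-1}$ component has at most $d-2M=6$ vertices. Its part attached to the boundary is connected, by (a). By Euler's formula, that part has at most one interior face. So all taut paths have the same middle face, and (b) applies.

*Case 2.* There are two families of $M$ paths, which cross each other at least $M^2$ times. This leaves at most $4M+b$ main crossings. As before, at most $b$ paths are not taut, and all but $3b$ main crossings lie on taut paths. Two taut paths from different families meet, and by (a) they can meet only in a common middle face. Both families contain taut paths, so all middle faces coincide, and (b) applies.

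*Case 3.* Project the heights of the $H$ component to $\mathbb Z^3/\mathbb Z(1,1,1)$. The boundary goes once around a triangle of side $M$, and each vertex accounts for at most one unit triangle. So this component has at least $M^2$ vertices, which leaves at most $3M+b$ main crossings.

Each of $\gamma_{12},\gamma_{13},\gamma_{23}$ contains $M$ paths joining two of the arcs $0,2,4$, and each edge lies on at most two of these paths. The number of incidences between paths and main crossings is therefore between $6M$ and $6M+2b$. So there are at least $3M$ main crossings. At most $2b$ of them lie on fewer than two paths, and at most $6b$ lie on paths that are not taut.

Any other main crossing lies on two taut paths from different families. By (a), these have the same middle face, which is therefore adjacent to $f_0$, $f_2$ and $f_4$. Two such faces, together with the outside of the disk, would give a planar $K_{3,3}$. So this face is unique, and (b) applies. ∎

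*Proof of Theorem 1.3.* By Proposition 4.4, only the negative statements remain. Take a presentation whose local relators have degree at most $R$, and choose $M$ with $2M>16b+R$. Then $c(x)$ is unique. Define a functional $\ell$ on $F^{d+j}$ by setting $\ell(x)=\langle x\rangle_\sigma$ if this is nonzero and $c(x)=2$, and $\ell(x)=0$ otherwise.

Two webs in one relator agree outside a subdisk in which each has degree at most $R$. If both satisfy the hypotheses of Lemma 5.1, some main crossing outside the subdisk is exceptional for neither. So they have the same value of $c$. Hence, on a relator of degree at most $d+j$, the value of $\ell$ is either zero or the whole state sum, which is also zero. Thus $\ell$ kills $Rel^{d+j}$.

Since $-q^{n-4}$ is a root of $B_{n-3}$, the sum
$$\sum_t(-q^{n-4})^t\,(W_t\cup y)$$
is a relation of degree $d$. The functional $\ell$ is nonzero on exactly one of its terms, the one whose hexagon has class $2$. So this relation is not in $Rel^{d+j}$, and the presentation is not $E^{j+1}$ convergent. ∎

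### 5.2 The Largest Polygon Is Needed

**Proposition 5.2.** *For $n\ge4$, every $E^1$ convergent set of relators for the $A_{n-1}$ spider contains a local relator of degree at least $2n-2$.*

*Proof.* Let $G$ be the alternating $(2n-2)$-gon with all legs labeled $1$, so that $e=1$. No square move ever applies to it. So $G$ is reduced, and $W_1,\dots,W_{n-2}$ are the only webs in its move class. The space $K_G$ has the single relation $\omega=\sum_{t=1}^{n-2}(-1)^tW_t$.

Define a linear map $\theta$ from $F^{2n-2}$ to the free span of these webs. It sends $W_t$ with extra vertexless loops to the corresponding multiple of $W_t$, and it sends all other webs to zero. By Theorem 1.2, it sends every relation to a multiple of $\omega$.

Suppose that all local relators have degree below $2n-2$. If $W_1$ and $W_2$, possibly with loops, occurred in one relator, they would share a vertex outside its subdisk. This is impossible, because the classes of the three faces around any vertex of $W_t$ determine $t$. So $\theta$ kills $Rel^{2n-2}$. It does not kill the polygon relation, so $E^1$ convergence fails. ∎
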